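\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{defi}[prop]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[prop]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}^2}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\Le}{\mathbf{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle#1,#2\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}

\title{Global well-posedness of the two-dimensional Navier--Stokes
equations with L\'evy white noise in the vorticity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the viscous vorticity equation on the two-dimensional
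torus, forced by an arbitrary L\'evy space-time white noise, has a
unique global mild solution. This solution is the limit, without
renormalization, of the solutions with radially mollified noise. Each
jump creates a point vortex, which has infinite energy and is critical
for the Navier--Stokes scaling. No condition is imposed on the size,
the activity or the moments of the jumps.
\medskip\par\noindent
\emph{2020 Mathematics Subject Classification:} 60H15, 35Q30, 60G51.
\smallskip\par\noindent
\emph{Keywords and phrases:} stochastic Navier--Stokes equations,
L\'evy white noise, Lamb--Oseen vortex, critical stochastic PDEs.
\end{abstract}

\section{Introduction}
We establish global existence and uniqueness for the equation
\begin{equation}\label{eq:vort}
\partial_t\omega+u\cdot\nabla\omega=\Delta\omega+\xi-\bar\xi,
\qquad u=\nabla^\perp\Delta^{-1}\omega,
\end{equation}
on $\T=\R^2/\Z^2$, where $\xi$ is a L\'evy space-time white noise and
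$\bar\xi$ is its spatial mean. The jumps of $\xi$ are Dirac masses, so
the fluid is stirred by point vortices born at random times and places.
If the L\'evy measure is infinite, the births are dense in space-time.
If the noise has infinite variation, the vorticity injected in any open
set has infinite total variation.

The usual approach is to subtract from $u$ the solution $z$ of the
linear Stokes problem. It works when $z$ belongs to $L^4$ in space-time
(see e.g.\ \cite{Fla}), as is the case for Gaussian $\xi$. A single
jump, however, produces a velocity of order $(\sqrt t+|x|)^{-1}$, which
is not in $L^4$. This singularity is invariant under the scaling of the
equation, so it does not become small on short time intervals. The
difficulty is thus different from that of Gaussian white noise in the
velocity \cite{DPD,HR}, which is rougher but subcritical.

The two-dimensional Navier--Stokes equations with jump noise have been
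studied extensively when the jumps have finite energy; see, among
others, \cite{BLZ,DXZ,PYZ}. Zhu, Brze\'zniak and Liu \cite{ZBL} allow
jumps in certain Sobolev spaces of negative order, still within the
$L^4$ framework. For the Burgers equation and a different class of
noises, the limits of that framework are discussed in \cite{BZ}. Random
vortices with smooth cores are used as a noise in \cite{FH}. Grotto
\cite{Gro} constructs, by compactness, stationary solutions of the
damped Euler equation forced by a Poisson process of point vortices. In
the deterministic theory, uniqueness for an initial vorticity that is a
finite measure on the plane was proved for small atoms in \cite{GMO},
for one large atom by Gallay and Wayne \cite{GW}, and in general by
Gallagher and Gallay \cite{GG}; see \cite{DG} for one vortex in a
half-plane. Such results allow the flow to be restarted at isolated
birth times, but do not apply when these times are dense. We know of no
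earlier well-posedness result for (\ref{eq:vort}), even local in time,
with an infinite L\'evy measure.

Our proof compares solutions with noise mollified at different scales
$\eps$. The error made in the equation is a positive power of $\eps$,
because a radial vortex does not act on itself. We show that this error
is amplified by at most $\eps^{-\eta}$, for every $\eta>0$. For the
large vortices this rests on an unweighted $L^q$ estimate for the
linearization at a Lamb--Oseen vortex of any circulation, which we
derive from a cancellation found in \cite{GW}. To rule out blow-up we
use the energy balance: a vortex of circulation $\alpha$ brings energy
of order $\alpha^2\log(1/\eps)$, and the squared jumps of a L\'evy noise
are summable. The idea of offsetting logarithmically divergent bounds by
a polynomial rate of approximation is taken from Debussche and Weber
\cite{DW}, and is close to Yudovich's uniqueness argument \cite{Yud}.

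Section \ref{sec:mr} contains the setting and the two main theorems.
Section \ref{sec:aux} is devoted to deterministic linear estimates, and
the theorems are proved in section \ref{sec:proofs}. Two examples follow
in section \ref{sec:ex}.

We end with the notation. We write $a\lesssim b$ if $a\le Nb$ for a
constant $N$, which may always depend on the time horizon $T$ and on the
mollifier. We set $Q_t=(0,t)\times\T$ and
$\rho(t,x)=|t|^{1/2}+|x|$. The symbol $\|\cdot\|_q$ denotes the $L^q$
norm in space-time, while $|\cdot|_{L^q}$ and $|\cdot|_{H^s}$ are norms
in space. For a time interval $I$ we put
$\En^s(I)=L^\infty(I;H^s)\cap L^2(I;H^{s+1})$. Finally,
$x^\perp=(-x_2,x_1)$ and $\Le$ is the Leray projection.

\section{Setting and main results}\label{sec:mr}
Fix $T>0$, $\sigma\ge0$, and a measure $m$ on $\R\setminus\{0\}$ with
$\int(1\wedge\alpha^2)\,m(d\alpha)<\infty$. On a filtered probability
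space satisfying the usual conditions, let $W$ be a Gaussian white noise
on $Q_T$. Let $\mu$ be an independent Poisson random measure on
$Q_T\times\R$ with intensity $dt\,dx\,m(d\alpha)$, and denote its atoms
by $(t_k,x_k,\alpha_k)$. Almost surely the $t_k$ are distinct and
$\sum_k\alpha_k^2<\infty$. We set
\[
\xi(dt,dx)=\sigma W(dt,dx)+\int_{|\alpha|\le1}\alpha\,
\tilde\mu(dt,dx,d\alpha)+\int_{|\alpha|>1}\alpha\,\mu(dt,dx,d\alpha),
\]
where $\tilde\mu$ is the compensated measure. This is the general L\'evy
white noise up to a constant drift, which cancels in (\ref{eq:vort}).

Let $v(t)=e^{t\Delta}\nabla^\perp\Delta^{-1}(\delta_0-1)$ for $t\ge0$
and $v(t)=0$ for $t<0$. Since
$|\hat v(t,j)|=(2\pi|j|)^{-1}e^{-4\pi^2|j|^2t}$ for $j\neq0$, we have
$v\in L^2(0,T;H^s)$ for all $s<1$, and $v(0)\in H^{-\kappa}$ for all
$\kappa>0$. The velocity in the linear problem is
\[
z(t,x)=\int_0^t\!\!\int_{\T}v(t-t',x-x')\,\xi(dt',dx').
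\]
We write $z=g+y$, where $g$ is the Gaussian part and $y$ the jump part.
For a matrix field $F$ let
\[
\K F(t)=-\int_0^te^{(t-t')\Delta}\Le\dv F(t')\,dt'.
\]
Initial velocities $u_0$ are deterministic, divergence free and of zero
mean.

\begin{defi}\label{def:sol}
A mild solution of (\ref{eq:vort}) is a vector field $u$ on $Q_T$ such
that $u-z\in L^q(Q_T)$ for some $q>4$ and
\[
u=e^{t\Delta}u_0+z+\K(u\otimes u).
\]
\end{defi}
\noindent The definition is pathwise. Since $z\in L^2(Q_T)$, the product
$u\otimes u$ is an integrable function.

\begin{thm}\label{thm:1}
Let $u_0\in H^s$ for some $s>0$. Then, almost surely, (\ref{eq:vort})
has exactly one mild solution $u$. It is adapted and c\`adl\`ag in
$H^{-\kappa}$ for every $\kappa>0$, and $u-z\in C([0,T];L^2)$. If
$u_0^j\to u_0$ in $H^s$, the corresponding solutions satisfy
$\sup_{t\le T}|u^j(t)-u(t)|_{L^2}\to0$ almost surely.
\end{thm}

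\begin{rmk}
Uniqueness holds path by path. The competing solutions need not be
adapted.
\end{rmk}

Let $\varphi$ be a smooth radial probability density supported in the
unit disc, and let $\varphi_\eps=\eps^{-2}\varphi(\cdot/\eps)$ for
$0<\eps\le1/4$. We write $v^\eps$, $z^\eps$, $g^\eps$, $y^\eps$ for the
spatial convolutions with $\varphi_\eps$. The field $z^\eps$ is
c\`adl\`ag in every Sobolev space. By the classical two-dimensional
theory, the equation with noise $\varphi_\eps*\xi$ therefore has a
unique solution
\[
u^\eps=z^\eps+w^\eps,\qquad w^\eps\in\En^s(0,T),\qquad w^\eps(0)=u_0.
\]
The field $w^\eps$ is adapted, continuous in $H^s$ and smooth in $x$ for
$t>0$, and it depends continuously on $u_0$ in the norm of
$\En^0(0,T)$.

\begin{thm}\label{thm:2}
Let $u_0\in H^s$ for some $s>0$, and let $w=u-z$. There is
$\gamma=\gamma(s)>0$ such that, as $\eps\to0$,
\[
\eps^{-\gamma}\Big(\|w^\eps-w\|_4
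+\sup_{t\le T}|w^\eps(t)-w(t)|_{L^2}\Big)\to0
\qquad\text{in probability.}
\]
Moreover, $u^\eps\to u$ in probability in $L^r(Q_T)$ for every $r<4$,
and uniformly on $[0,T]$ in $H^{-\kappa}$ for every $\kappa>0$.
\end{thm}

\section{Auxiliary results}\label{sec:aux}
Everything in this section is deterministic. On the plane, $\K$ is the
space-time convolution with a kernel that is supported in $t>0$,
homogeneous of degree $-3$ under parabolic dilations, and bounded by
$N\rho^{-3}$ (see \cite[ch.~11]{LR}). The same kernel represents $\K$ on
periodic functions. Young's inequality in space and the
Hardy--Littlewood--Sobolev inequality in time give
\begin{equation}\label{eq:hls}
\|\K F\|_q\lesssim\|F\|_\beta,\qquad \frac1q=\frac1\beta-\frac14,
\quad 1<\beta<4.
\end{equation}
For vector fields $a$ and $w$ we set
$L_aw=\K(a\otimes w+w\otimes a)$. Thus
$\|L_aw\|_q\lesssim\|a\|_4\|w\|_q$ for $4<q<\infty$. On the torus we
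also have the standard estimates
\begin{equation}\label{eq:stokes}
\|e^{t\Delta}u_0+\K F\|_{\En^s}\lesssim|u_0|_{H^s}+\|F\|_{L^2H^s},
\qquad \|w\|_{4/(1-s)}\lesssim\|w\|_{\En^s}
\end{equation}
for $0\le s<1$.

The vorticity and the velocity of the Lamb--Oseen vortex are
\[
G(t,x)=\frac{e^{-|x|^2/4t}}{4\pi t},\qquad
V(t,x)=\frac{x^\perp}{2\pi|x|^2}\big(1-e^{-|x|^2/4t}\big).
\]
They satisfy $V\cdot\nabla G=0$, $|V|\lesssim\rho^{-1}$ and
$|\nabla V|\lesssim\rho^{-2}$. Fix a smooth radial cutoff
$0\le\chi\le1$, equal to one for $|x|\le1/8$ and supported in $|x|<1/4$.
We regard $U=\chi V$ and $U^\eps=\varphi_\eps*U$ as fields on $\T$, and
put
\[
\Gamma^\eps=v^\eps\otimes v^\eps-U^\eps\otimes U^\eps,\qquad
\Gamma^0=v\otimes v-U\otimes U.
\]
All these fields are extended by zero to $t<0$.

\begin{lemma}\label{lem:v}
One has $\Le\dv(v^\eps\otimes v^\eps)=\Le\dv\Gamma^\eps$ and, on $Q_T$,
\begin{gather*}
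\|\Gamma^\eps-\Gamma^0\|_{L^2H^{1/2}}\lesssim\eps^{1/4},\qquad
\|v^\eps-U1_{\{t>\eps^2\}}\|_4\lesssim1,\qquad
|v^\eps(t)|_{L^\infty}\lesssim t^{-1/2},\\
\|v^\eps\|_4^4+|v^\eps(0)|_{L^2}^2\lesssim\log(1/\eps).
\end{gather*}
\end{lemma}
\begin{proof}
The field $U^\eps$ is a radial function times $x^\perp$, supported in
$|x|<1/2$. Hence $\dv(U^\eps\otimes U^\eps)=-|U^\eps|^2x/|x|^2$ is the
gradient of a periodic function, which proves the identity.

The field $\tilde v=v-U$ is divergence free and has zero mean. Its curl
is the periodization of $(1-\chi)G-\nabla^\perp\chi\cdot V$, minus one.
So $\tilde v$ and all its spatial derivatives are bounded on $Q_T$. The
first estimate follows, because
$\Gamma^\eps=v^\eps\otimes\tilde v^\eps+\tilde v^\eps\otimes U^\eps$ and
$v,U\in L^2H^{3/4}$. The others follow from
$|U^\eps|\lesssim(\rho+\eps)^{-1}$ and from
$|U^\eps-U|\lesssim\eps\rho^{-2}$ for $t\ge\eps^2$.
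\end{proof}

We now study $L_V$ on $S=(0,\infty)\times\R^2$. Fix $q\in(4,\infty)$ and
$0<\delta<\min(4/q,1-4/q)$. For $j\in\Z$ let
\[
D_j=S\cap\{2^j\le\rho<2^{j+1}\},\qquad [w]_j=\|w1_{D_j}\|_q.
\]
The measure of $D_j$ is of order $2^{4j}$. By H\"older's inequality, the
contribution of $w1_{D_j}$ to $|L_Vw|$ on $D_i$ is at most a constant
times $2^{-4j/q}[w]_j$ if $j\ge i-1$, and times
$2^{-3i}2^{(3-4/q)j}[w]_j$ if $j\le i-2$. For $|i-j|\le1$ we have used
that $\rho^{-3}$ is locally in $L^{q/(q-1)}$, which holds because $q>4$.
Therefore
\begin{equation}\label{eq:shell}
\sup_{D_i}|L_Vw|\lesssim2^{-4i/q}\sum_j2^{-4|i-j|/q}[w]_j.
\end{equation}
In particular, $L_V$ is bounded on $L^q(S)$.

The Gaussian weight and the cancellation (\ref{eq:cancel}) in the next
proof are those used by Gallay and Wayne \cite{GW}.

\begin{lemma}\label{lem:liou}
Let $\alpha\in\R$. If $[w]_j\le2^{\delta|j|}$ for all $j$ and
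$w=\alpha L_Vw$, then $w=0$.
\end{lemma}
\begin{proof}
Put $\kappa=1-4/q-\delta\in(0,1)$. By (\ref{eq:shell}),
$|w|\lesssim\rho^{\kappa-1}$ for $\rho\le1$ and
$|w|\lesssim\rho^{\delta-4/q}$ for $\rho\ge1$. We work on an arbitrary
bounded time interval. There
$|V(t)\otimes w(t)|_{L^2}^2\lesssim t^{\kappa-1}$. Together with the
energy estimate for the Stokes equation, these bounds give
\begin{equation}\label{eq:wsmall}
|w(t)|_{L^\infty}\lesssim t^{(\kappa-1)/2},\qquad
|w(t)|_{L^2}\lesssim t^{\kappa/2}.
\end{equation}
Away from $t=0$ the field $V$ is bounded with all its derivatives, so
$w$ is smooth for $t>0$ with values in every $H^k(\R^2)$. The function
$\zeta=\curl w$ solves
\[
\partial_t\zeta+\alpha V\cdot\nabla\zeta-\Delta\zeta=f,\qquad
f=-\alpha w\cdot\nabla G=\alpha\frac{x\cdot w}{2t}\,G,
\]
and $\int f^2/G\,dx\lesssim t^{\kappa-2}$ by (\ref{eq:wsmall}).

We first show that $\Phi(t)=\int\zeta^2/G\,dx$ satisfies
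$\Phi(t)\lesssim t^\kappa$. Let $\phi$ solve
$\partial_\tau\phi+\alpha V\cdot\nabla\phi+\Delta\phi=0$ for
$0<\tau\le t$, with $\phi(t)\in C_c^\infty(\R^2)$. It is bounded by the
maximum principle. Since
$|\nabla\phi|_{L^4}^2\lesssim|\phi|_{L^\infty}|\Delta\phi|_{L^2}$ and
$|\nabla V(\tau)|_{L^2}^2=1/(8\pi\tau)$, we have
\[
\frac12\frac{d}{d\tau}|\nabla\phi|_{L^2}^2
\ge|\Delta\phi|_{L^2}^2-|\alpha|\,|\nabla V|_{L^2}|\nabla\phi|_{L^4}^2
\ge-\frac{N(\phi)}\tau.
\]
Thus $|\nabla\phi(\tau)|_{L^2}^2$ grows at most logarithmically as
$\tau\to0$, and (\ref{eq:wsmall}) gives
$|\int\zeta\phi\,dx|\le|w|_{L^2}|\nabla\phi|_{L^2}\to0$. Moreover,
\[
\frac{d}{d\tau}\int\zeta\phi\,dx=\int f\phi\,dx,\qquad
\frac{d}{d\tau}\int\phi^2G\,dx=2\int|\nabla\phi|^2G\,dx\ge0.
\]
By the Cauchy--Schwarz inequality,
\[
\Big|\int\zeta(t)\phi(t)\,dx\Big|\lesssim
\Big(\int\phi(t)^2G(t)\,dx\Big)^{1/2}\int_0^t\tau^{\kappa/2-1}\,d\tau,
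\]
with a constant independent of $\phi$. The bound on $\Phi$ follows by
duality.

Next we show that $\Phi$ is nonincreasing. A direct computation gives
\[
(\partial_t+\alpha V\cdot\nabla-\Delta)\frac{\zeta^2}{G}
=\frac{\alpha}{t}\,\zeta\,x\cdot w-2G\Big|\nabla\frac\zeta G\Big|^2.
\]
The function $\zeta\,x\cdot w$ is integrable in $x$, locally uniformly
in $t>0$, by the bound on $\Phi$. It is the divergence of
$(w\cdot x^\perp)w-\frac12|w|^2x^\perp$, and $w(t)\in L^2$. Testing with
$\chi(x/n)$ and letting $n\to\infty$, we obtain
\begin{equation}\label{eq:cancel}
\int\zeta\,x\cdot w\,dx=0.
\end{equation}
The same cutoffs, applied to the equation for $\zeta^2/G$, now show that
$\Phi(t)\le\Phi(\tau)$ for $0<\tau<t$. Hence $\Phi=0$. So $w(t)$ is a
square integrable field with zero curl and zero divergence, and it
vanishes.
\end{proof}

We turn this Liouville theorem into an estimate by a rescaling argument
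in the manner of \cite{Sim}. The scale is selected with slowly varying
envelopes, as in \cite{Tao}.

\begin{prop}\label{prop:plane}
Let $4<q<\infty$ and $R>0$. There is $N=N(q,R)$ such that
\[
\|w\|_q\le N\|w-\alpha L_Vw\|_q
\]
for all $|\alpha|\le R$, all $0<\tau\le\infty$, and all
$w\in L^q((0,\tau)\times\R^2)$.
\end{prop}
\begin{proof}
Let $\tau=\infty$ and suppose that the estimate fails. Then there are
$\alpha_n\to\alpha$ and $w_n\neq0$ such that
$f_n=w_n-\alpha_nL_Vw_n$ satisfies $\|f_n\|_q/\|w_n\|_q\to0$. Put
$e_i(w)=\max_j2^{-\delta|i-j|}[w]_j$. Since $\sum_ie_i(w)^q$ is
comparable to $\|w\|_q^q$, there are indices $i_n$ with
$e_{i_n}(f_n)/e_{i_n}(w_n)\to0$. The operator $L_V$ commutes with
parabolic dilations. After a dilation and a normalization we may thus
assume that the maximum defining $e_{i_n}(w_n)$ is attained at $j=0$ and
that $[w_n]_0=1$. Then, for all $j$,
\[
[w_n]_j\le2^{\delta|j|},\qquad [f_n]_j\le o(1)\,2^{\delta|j|}.
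\]
Along a subsequence, $w_n\to w$ weakly in each $L^q(D_j)$. By
(\ref{eq:shell}) and its proof, $L_Vw_n\to L_Vw$ pointwise and boundedly
on each $D_i$. Hence $w_n=f_n+\alpha_nL_Vw_n$ converges strongly in each
$L^q(D_i)$. The limit satisfies $[w]_0=1$ and $w=\alpha L_Vw$, which
contradicts lemma \ref{lem:liou}.

Starting from $\alpha=0$ and moving in steps smaller than
$1/(N\|L_V\|)$, we can now invert $I-\alpha L_V$ by successive Neumann
series. Call an operator $B$ causal if $1_{(0,t)}B=1_{(0,t)}B1_{(0,t)}$
for all $t$. The causal operators form a closed algebra containing
$L_V$, so the inverse is causal. This gives the estimate for finite
$\tau$.
\end{proof}

\begin{prop}\label{prop:torus}
Let $4<q<\infty$ and $R>0$. There are $\tau_0>0$ and $N_0$ such that
\[
\|w\|_q\le N_0\exp\big(N_0\|a\|_4^4\big)\,
\|w-L_{\alpha v^\eps+a}w\|_q
\]
whenever $|\alpha|\le R$, $\eps\le1/4$, $\tau\le\tau_0$,
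$a\in L^4(Q_\tau)$ and $w\in L^q(Q_\tau)$.
\end{prop}
\begin{proof}
We first prove that, for small $\tau_0$,
\begin{equation}\label{eq:U}
\|L_Uw\|_q\lesssim\|w\|_q\lesssim\|w-\alpha L_Uw\|_q.
\end{equation}
Regard $\tilde w=\chi w$ as a field on $(0,\tau)\times\R^2$ and let
$h=L_V\tilde w$. Then $L_Uw=\sum_{j\in\Z^2}h(\cdot,\cdot+j)$. H\"older's
inequality gives
$\|V\otimes\tilde w\|_1\lesssim\tau^{1/2}\|\tilde w\|_q$, whence
\[
|h(t,x)|\lesssim\tau^{1/2}|x|^{-3}\|\tilde w\|_q\quad(|x|\ge1/2),\qquad
\|(1-\chi)h\|_q\lesssim\tau^{1/2}\|\tilde w\|_q.
\]
For the second bound, split $\tilde w$ at $|x|=1/16$. The inner part is
treated as in the first bound. On the outer part $V$ is bounded, and the
kernel of $\K$ has $L^1$ norm $O(\tau^{1/2})$ on $(0,\tau)\times\R^2$.
It follows that $\|L_Uw\|_q\lesssim\|\tilde w\|_q$. With
$f=w-\alpha L_Uw$ we also have
\[
\tilde w-\alpha L_V\tilde w=\chi f
+\alpha\chi\sum_{j\ne0}h(\cdot,\cdot+j)-\alpha(1-\chi)h.
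\]
Proposition \ref{prop:plane} yields
$\|\tilde w\|_q\lesssim\|f\|_q+\tau^{1/2}\|\tilde w\|_q$. For small
$\tau_0$ the last term can be absorbed, and (\ref{eq:U}) follows from
$w=f+\alpha L_Uw$.

By lemma \ref{lem:v}, $\alpha v^\eps+a=\alpha U1_{\{t>\eps^2\}}+a'$ with
$\|a'\|_4\lesssim1+\|a\|_4$. Divide $(0,\tau)$ into
$J\lesssim1+\|a\|_4^4$ consecutive intervals $I_i$, none with $\eps^2$
in its interior, on each of which the $L^4$ norm of $a'$ is below a
small constant. Let $w_i=w1_{I_i}$, and now let
$f=w-L_{\alpha v^\eps+a}w$. Up to the right endpoint of $I_i$ we have
\[
w_i-c_iL_Uw_i=1_{I_i}\Big(f+L_{a'}w_i+\sum_{j<i}L_{c_jU+a'}w_j\Big),
\qquad c_j\in\{0,\alpha\}.
\]
Apply (\ref{eq:U}) and absorb $L_{a'}w_i$. This gives
$\|w_i\|_q\le N(\|f\|_q+\sum_{j<i}\|w_j\|_q)$, hence
$\|w\|_q\le(1+N)^J\|f\|_q$.
\end{proof}

The last estimate involves the dissipation of the coefficients in place
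of their $L^4$ norm. It is of a classical type (cf.\ \cite{Che}), and we
include its short proof.

\begin{lemma}\label{lem:sob}
Let $0\le\lambda<1/2$ and $I=(t_0,t_1)$. Let $a$, $b$, $c$, $w$ be
divergence free fields of zero mean on $I\times\T$, bounded with all
their spatial derivatives, such that
\[
\partial_tw-\Delta w+\Le\big(a\cdot\nabla w+w\cdot\nabla b
+\dv(c\otimes w+w\otimes c+F)\big)=0.
\]
Then, with constants depending only on $\lambda$,
\[
\|w\|_{\En^\lambda(I)}\lesssim
\big(|w(t_0)|_{H^\lambda}+\|F\|_{L^2H^\lambda}\big)
\exp\Big(N\!\int_I\big(|\nabla a|_{L^2}^2+|\nabla b|_{L^2}^2
+|c|_{H^{1/2}}^4\big)\,dt\Big).
\]
\end{lemma}
\begin{proof}
Test the equation with $(-\Delta)^\lambda w$. The operator
$a\cdot\nabla$ is skew-symmetric, and
$\hat a(j-l)\cdot l=\hat a(j-l)\cdot j$. Hence
\begin{align*}
|\ip{a\cdot\nabla w}{(-\Delta)^\lambda w}|
&\lesssim\sum_{j,l\ne0}\big||j|^{2\lambda}-|l|^{2\lambda}\big|
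\min(|j|,|l|)\,|\hat a(j-l)|\,|\hat w(j)|\,|\hat w(l)|\\
&\le\sum_{j,l\ne0}|j-l|\,|\hat a(j-l)|\;|j|^\lambda|\hat w(j)|\;
|l|^\lambda|\hat w(l)|.
\end{align*}
By Parseval's identity and the embedding $H^{1/2}\subset L^4$, this is
at most $N|\nabla a|_{L^2}|w|_{H^{\lambda+1/2}}^2$. The embeddings
$H^{1/2\pm\lambda}\subset L^{4/(1\mp2\lambda)}$ bound the term with $b$
by $N|\nabla b|_{L^2}|w|_{H^{\lambda+1/2}}^2$. The product rule
$H^{1/2}\cdot H^{\lambda+1/2}\subset H^\lambda$ (see \cite[ch.~2]{BCD})
bounds the remaining terms by
\[
N\big(|c|_{H^{1/2}}|w|_{H^{\lambda+1/2}}+|F|_{H^\lambda}\big)
|w|_{H^{\lambda+1}}.
\]
Since $|w|_{H^{\lambda+1/2}}^2\le|w|_{H^\lambda}|w|_{H^{\lambda+1}}$,
the inequalities of Young and Gronwall give the claim.
\end{proof}

\section{Proofs of theorems \ref{thm:1} and \ref{thm:2}}
\label{sec:proofs}
We may assume that $s\le1/4$. We may also assume that $m$ is supported
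in $[-R,R]$ for some $R$. Indeed, the events that no $|\alpha_k|$
exceeds $R$ increase to an event of probability one, and on each of them
$\xi$ coincides with the truncated noise. Since $v$ has zero spatial
mean, compensating all the jumps does not change $z$. From now on $\xi$
is therefore a square integrable martingale measure.

We use the following maximal inequality. If $M$ is a square integrable
L\'evy martingale in a Hilbert space and $e^{tA}$ is a contraction
semigroup, then
\[
\E\sup_{t\le T}\Big|\int_0^te^{(t-t')A}\,dM(t')\Big|^2\lesssim\E|M(T)|^2.
\]
It is the case $p=2$ of the inequality proved by unitary dilation in
\cite[sect.~3]{Mar}, following \cite{HS}. Here it gives
\begin{equation}\label{eq:max}
\E\sup_{t\le T}|z^\eps(t)-z^{\eps'}(t)|_{H^{-\kappa}}^2
\lesssim|v^\eps(0)-v^{\eps'}(0)|_{H^{-\kappa}}^2.
\end{equation}
So, for every $\kappa>0$, $z$ has a c\`adl\`ag version in $H^{-\kappa}$,
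to which $z^\eps$ converges uniformly in probability.

Fix a sequence with $\eps_1\le1/4$ and
\begin{equation}\label{eq:seq}
\eps_n^4\le\eps_{n+1}\le\eps_n^2,
\end{equation}
and put $\ell_n=\log(1/\eps_n)$. A subscript $n$ will stand for the
superscript $\eps_n$. In pathwise estimates the implicit constants may
be random, but they do not depend on $n$. For
$\theta\in\{R,R/2,R/3,\dots\}$, let $y_{n,\theta}$ be the part of $y_n$
generated by the jumps with $|\alpha|\le\theta$.

\begin{prop}\label{prop:noise}
There are random matrix fields $F_n$ with
$\Le\dv(z_n\otimes z_n)=\Le\dv F_n$ such that, almost surely:
\begin{enumerate}
\renewcommand{\labelenumi}{{\rm(\roman{enumi})}}
\item $F_n$ is bounded in $L^2H^{1/2}$ and
$\|F_{n+1}-F_n\|_{L^2H^{1/2}}\lesssim\eps_n^{1/8}$;
\item $\|g_n\|_{L^4H^{1/2}}\le\|g\|_{L^4H^{1/2}}<\infty$;
\item $\|z_n\|_4^4\lesssim\ell_n$ and
$\lim_{\theta\to0}\limsup_n\|y_{n,\theta}\|_4^4/\ell_n=0$;
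\item $\|z-z_n\|_r\lesssim\eps_n^{\gamma_r}$ for $2\le r<4$, where
$\gamma_r\in(0,1/8]$ depends only on $r$.
\end{enumerate}
\end{prop}
\begin{proof}
For vector fields $f,h\in L^2(Q_T)$, let $\Pi(f,h)(t,x)$ be the iterated
It\^o integral
\[
\int_{t''<t'\le t}f(t-t'',x-x'')\otimes h(t-t',x-x')\,
\xi(dt'',dx'')\,\xi(dt',dx')
\]
plus its transpose. Two applications of It\^o's isometry give
$\E|\Pi(f,h)(t,x)|^2\lesssim\|f\|_2^2\|h\|_2^2$. Translating $x$ amounts
to translating $f$ and $h$. By bilinearity and the description of
$H^{1/2}$ by finite differences,
\[
\E\|\Pi(f,h)\|_{L^2H^{1/2}}^2\lesssim
\|f\|_{L^2H^{1/2}}^2\|h\|_{L^2H^{1/2}}^2.
\]
It\^o's product formula, applied for fixed $(t,x)$, shows that
\begin{equation}\label{eq:prod}
z^\eps\otimes z^\eps=\Pi(v^\eps,v^\eps)
+\sum_k\alpha_k^2(v^\eps\otimes v^\eps)(t-t_k,x-x_k)
+\sigma^2\!\int_{Q_t}v^\eps\otimes v^\eps.
\end{equation}
The last term does not depend on $x$. By lemma \ref{lem:v} we may thus
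take
\[
F^\eps=\Pi(v^\eps,v^\eps)+\sum_k\alpha_k^2\,\Gamma^\eps(t-t_k,x-x_k).
\]
This formula also defines $F^0\in L^2H^{1/2}$. We have
$\E\sum_k\alpha_k^2<\infty$ and
$\|v^\eps-v\|_{L^2H^{1/2}}\lesssim\eps^{1/4}$, so
\[
\E\|F^\eps-F^0\|_{L^2H^{1/2}}+\E\|z^\eps-z\|_2\lesssim\eps^{1/4}.
\]
The Borel--Cantelli lemma gives (i), and (iv) for $r=2$. Statement (ii)
holds because $g(t)$ is Gaussian and $\E|g(t)|_{H^{1/2}}^2$ is bounded.

Now apply (\ref{eq:prod}) to the noise that generates $y_{n,\theta}$.
Its iterated integrals are almost surely bounded in $L^2(Q_T)$, by the
same argument. Taking $L^2$ norms and using lemma \ref{lem:v}, we obtain
\[
\|y_{n,\theta}\|_4^2\le
N\ell_n^{1/2}\sum_{|\alpha_k|\le\theta}\alpha_k^2+O(1),
\]
with $N$ independent of $\theta$. This proves (iii). Finally, (iv)
follows by interpolating the $L^2$ and $L^4$ bounds for $z_{n+1}-z_n$
and summing over $n$.
\end{proof}

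\begin{prop}\label{prop:energy}
There is a finite random variable $N_g$ such that, almost surely, for
every rational $t_0\in(0,T)$ and every $t_1\in(t_0,T]$,
\[
\int_{t_0}^{t_1}\big(|\nabla y_n|_{L^2}^2+|\nabla w_n|_{L^2}^2\big)\,dt
\le N_g\Big(|w_n(t_0)|_{L^2}^2
+\ell_n\!\!\sum_{t_0<t_k<t_1}\!\!\alpha_k^2\Big)+o(\ell_n).
\]
\end{prop}
\begin{proof}
The field $a=y_n+w_n=u_n-g_n$ solves
\[
da=\big(\Delta a-\Le(u_n\cdot\nabla u_n)\big)\,dt+dM_n,\qquad
M_n(t)=\int_0^t\!\!\int\alpha\,v_n(0,\cdot-x)\,d\tilde\mu.
\]
Let $X_n(t)=\int_0^t\ip{a(t'-)}{dM_n(t')}$. By It\^o's formula,
\[
d|a|_{L^2}^2+2|\nabla a|_{L^2}^2\,dt
=2\ip{u_n\cdot\nabla a}{g_n}\,dt+2\,dX_n
+|v_n(0)|_{L^2}^2\,d\sum_{t_k\le t}\alpha_k^2.
\]
Ladyzhenskaya's inequality gives
\[
2|\ip{u_n\cdot\nabla a}{g_n}|\le|\nabla a|_{L^2}^2
+N|g|_{L^4}^4\big(1+|a|_{L^2}^2\big).
\]
By Gronwall's inequality and lemma \ref{lem:v}, for all
$0\le t_0<t_1\le T$,
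\begin{multline}\label{eq:bal}
\sup_{[t_0,t_1)}|a|_{L^2}^2+\int_{t_0}^{t_1}|\nabla a|_{L^2}^2\,dt\\
\le N_g\Big(1+|a(t_0)|_{L^2}^2+\sup_{t\le t_1}|X_n(t)|
+\ell_n\!\!\sum_{t_0<t_k<t_1}\!\!\alpha_k^2\Big),
\end{multline}
where $N_g$ depends only on $\|g\|_4$.

To estimate $X_n$, enlarge the filtration by the $\sigma$-field of $W$,
which is independent of $\mu$, and let $\E'$ be the conditional
expectation given $W$. The Fourier coefficients of $v_n(0)$ are bounded
by one, so
\[
\int_{\T}|\ip{a}{v_n(0,\cdot-x)}|^2\,dx\le|a|_{L^2}^2.
\]
The predictable quadratic variation of $X_n$ is therefore at most
$N\int_0^t|a|_{L^2}^2\,dt'$, with no logarithmic factor. Let $X^*$ be
the supremum of $|X_n|$ up to the first time at which $|a|_{L^2}$
exceeds a given level. Then $\E'(X^*)^2$ is finite. Doob's inequality
and (\ref{eq:bal}) with $t_0=0$ give
$\E'(X^*)^2\lesssim\ell_n+\E'X^*$, and hence
$\E'X^*\lesssim\ell_n^{1/2}$. The constant is a function of $W$ that
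depends neither on $n$ nor on the level. Since
$\sum_n\ell_n^{-1/2}<\infty$ by (\ref{eq:seq}), we conclude that
$\sup_{t\le T}|X_n(t)|=o(\ell_n)$ almost surely.

The same argument, without the nonlinear term, applies to $y_n$ in place
of $a$. It remains to note that
$|y_n(t_0)|_{L^2}\le|y(t_0)|_{L^2}<\infty$ almost surely for each fixed
$t_0$.
\end{proof}

From here on we fix an outcome for which the $t_k$ are distinct,
$\sum_k\alpha_k^2<\infty$, and the last two propositions hold.

\begin{prop}\label{prop:lin}
Let $4<q<\infty$, $A>0$ and $\eta>0$. For all sufficiently large $n$,
\[
\|w\|_q\le\eps_n^{-\eta}\|w-L_{z_n+a}w\|_q
\]
whenever $t\le T$, $w\in L^q(Q_t)$ and $\|a\|_{L^4(Q_t)}\le A$.
\end{prop}
\begin{proof}
Let $\tau_0$ and $N_0$ be as in proposition \ref{prop:torus}. By
proposition \ref{prop:noise}(iii) we can fix $\theta$ such that
$8N_0\|y_{n,\theta}\|_4^4\le\eta\ell_n/2$ for large $n$. Divide $(0,T)$
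into $J$ intervals of length at most $\tau_0$, so that each of the
finitely many $t_k$ with $|\alpha_k|>\theta$ is an endpoint. On such an
interval $I=(\tau,\tau')$ we can write
\[
z_n+a=\alpha v_n(\cdot-\tau,\cdot-x)+y_{n,\theta}+b_n.
\]
Here $(x,\alpha)=(x_k,\alpha_k)$ if $\tau$ is one of these $t_k$, and
$\alpha=0$ otherwise. The remainder $b_n$ consists of $a$, $g_n$, and
finitely many vortices born strictly before $\tau$. It is bounded in
$L^4(I\times\T)$ uniformly in $n$.

Let $f=w-L_{z_n+a}w$. On $I\cap(0,t)$ we have
\[
w1_I-L_{z_n+a}(w1_I)=f+L_{z_n+a}(w1_{(0,\tau)}).
\]
Proposition \ref{prop:torus}, translated to $(\tau,x)$, gives
\[
\|w1_I\|_q\lesssim\exp\big(8N_0\|y_{n,\theta}1_I\|_4^4\big)
\big(\|f\|_q+\ell_n^{1/4}\|w1_{(0,\tau)}\|_q\big).
\]
Iterating over the $J$ intervals, we obtain
$\|w\|_q\lesssim\ell_n^{J/4}\eps_n^{-\eta/2}\|f\|_q$. The claim follows
because $J$ does not depend on $n$.
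\end{proof}

The fields $w_n$ and $d_n=w_{n+1}-w_n$ solve
\begin{align}
w_n&=e^{t\Delta}u_0+\K F_n+L_{z_n+w_n/2}\,w_n,\label{eq:w}\\
d_n&=\K(F_{n+1}-F_n)+L_{z_{n+1}-z_n}w_n
+L_{z_{n+1}+(w_n+w_{n+1})/2}\,d_n.\label{eq:d}
\end{align}

\begin{lemma}\label{lem:boot}
There are $p>4$, $\lambda\in(0,s]$ and $\gamma_0>0$, depending only on
$s$, with the following property. For every $A>0$ there is $n_0$,
independent of $u_0$ and of $t\le T$, such that if $|u_0|_{H^s}\le A$
and $\|w_{n_0}\|_{L^4(Q_t)}\le A$, then
\begin{equation}\label{eq:rate}
\|d_n\|_{L^4(Q_t)}+\|d_n\|_{L^p(Q_t)}+\sup_{[0,t]}|d_n|_{H^\lambda}
\le\eps_n^{\gamma_0}\qquad\text{for all }n\ge n_0.
\end{equation}
\end{lemma}
\begin{proof}
Let $q=4/(1-s)$, fix $p\in(4,q)$, and define $\beta,r\in(2,4)$ by
\[
\frac1\beta=\frac14+\frac1p=\frac1r+\frac1q.
\]
Fix $\lambda\in(0,s]$ with $\lambda<1-2/\beta$. The norm of
$e^{t\Delta}\Le\dv$ from $L^2$ to $H^\lambda$ is
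$O(t^{-(1+\lambda)/2})$, so $\K$ maps $L^\beta(Q_t)$ boundedly into
$C([0,t];H^\lambda)$. Put $\gamma_0=\gamma_r/2$ and $\eta=\gamma_r/12$.

Suppose first that $n$ is large and that $w_n$ and $w_{n+1}$ have norm
at most $A+1$ in $L^4(Q_{t'})$, for some $t'\le T$. On $Q_{t'}$,
equation (\ref{eq:w}), estimate (\ref{eq:stokes}) and proposition
\ref{prop:lin} give $\|w_n\|_q\lesssim\eps_n^{-\eta}$. Hence
\[
\|(z_{n+1}-z_n)\otimes w_n\|_\beta\lesssim\eps_n^{\gamma_r-\eta}.
\]
Apply proposition \ref{prop:lin}, with exponent $p$, to (\ref{eq:d}). By
(\ref{eq:hls}), (\ref{eq:stokes}) and (\ref{eq:seq}),
\[
\|d_n\|_p\lesssim\eps_{n+1}^{-\eta}\eps_n^{\gamma_r-\eta}
\le\eps_n^{\gamma_r-5\eta}.
\]
The product in the last term of (\ref{eq:d}) then has $L^\beta$ norm at
most $N\ell_n^{1/4}\eps_n^{\gamma_r-5\eta}$, and the same bound follows
for $\sup|d_n|_{H^\lambda}$. So the inequality in (\ref{eq:rate}) holds
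on $Q_{t'}$, provided that $n\ge n_0(A)$.

Enlarge $n_0$ so that $\sum_{n\ge n_0}\eps_n^{\gamma_0}<1$. We prove
(\ref{eq:rate}) by induction. Assume it for the indices
$n_0,\dots,n-1$, so that
$\|w_n\|_{L^4(Q_t)}\le A+\sum_{n_0\le j<n}\eps_j^{\gamma_0}$. If the
continuous function $t'\mapsto\|w_{n+1}\|_{L^4(Q_{t'})}$ took the value
$A+1$ at some $t'\le t$, the previous step would show that this value is
less than $A+1$. Thus $\|w_{n+1}\|_{L^4(Q_t)}<A+1$, and the previous
step with $t'=t$ gives the inequality for $n$.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:1}]
Let $\mathcal T$ be the set of all $t\in[0,T]$ such that
$\sup_n\|w_n\|_{L^4(Q_t)}<\infty$. It is an interval containing $0$. We
show that it is open and closed in $[0,T]$.

Let $t\in\mathcal T$ with $t<T$, and take
$A=1+|u_0|_{H^s}+\sup_n\|w_n\|_{L^4(Q_t)}$. Let $n_0$ be given by lemma
\ref{lem:boot}. Then $\|w_{n_0}\|_{L^4(Q_{t'})}\le A$ for some $t'>t$,
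and the lemma shows that $t'\in\mathcal T$. So $\mathcal T$ is open.

Now let $t_1=\sup\mathcal T>0$. With $\lambda$ and $\gamma_0$ as in
lemma \ref{lem:boot}, put $r=4/(1+\lambda)$ and
$\eta=\min(\gamma_0,\gamma_r)/3$. For every rational $t_0\in(0,t_1)$ the
lemma gives
\[
|w_n(t_0)|_{H^\lambda}\lesssim1,\qquad
|d_n(t_0)|_{L^2}\lesssim\eps_n^{\gamma_0}.
\]
The sum $\sum_{t_0<t_k<t_1}\alpha_k^2$ tends to zero as
$t_0\uparrow t_1$, and $\ell_{n+1}\le4\ell_n$. By proposition
\ref{prop:energy} we can therefore choose $I=(t_0,t_1)$ so that, in both
of the following applications of lemma \ref{lem:sob}, the exponential
factor is $O(\eps_n^{-\eta})$.

First apply the lemma to $w_n$, with $a=y_n+w_n$, $b=y_n$, $c=g_n$ and
$F=F_n$. On $I\times\T$ this gives
\[
\|w_n\|_{4/(1-\lambda)}\lesssim\|w_n\|_{\En^\lambda(I)}
\lesssim\eps_n^{-\eta}.
\]
Then apply it with exponent $0$ to $d_n$, with $a=y_{n+1}+w_{n+1}$,
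$b=y_{n+1}+w_n$, $c=g_{n+1}$ and
\[
F=F_{n+1}-F_n+(z_{n+1}-z_n)\otimes w_n+w_n\otimes(z_{n+1}-z_n).
\]
By H\"older's inequality $\|F\|_2\lesssim\eps_n^{\gamma_r-\eta}$, and so
\[
\|d_n\|_{L^4(I\times\T)}\lesssim\|d_n\|_{\En^0(I)}\lesssim
\eps_n^{-\eta}\big(\eps_n^{\gamma_0}+\eps_n^{\gamma_r-\eta}\big)
\lesssim\eps_n^\eta.
\]
These bounds are summable, hence $t_1\in\mathcal T$. We conclude that
$\mathcal T=[0,T]$.

By lemma \ref{lem:boot}, $w_n$ converges in $L^p(Q_T)$ and in
$C([0,T];H^\lambda)$ to a limit $w$, which is adapted. Set $u=z+w$. Then
$u_n\to u$ in $L^2(Q_T)$. Since $\K$ is bounded on $L^1(Q_T)$, $u$ is a
mild solution. Its paths are c\`adl\`ag in $H^{-\kappa}$ because those
of $z$ are.

To prove uniqueness, let $z+w$ and $z+w'$ be mild solutions, with
$w,w'\in L^q(Q_T)$ for some $q\in(4,\infty)$. Let $d=w-w'$ and
$a=(w+w')/2$. Then $d=L_{z+a}d$, that is,
\[
d-L_{z_n+a}d=L_{z-z_n}d.
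\]
Take $\tilde q\in(4,q)$, and now let $1/r=1/4+1/\tilde q-1/q$. By
proposition \ref{prop:lin} with $\eta=\gamma_r/2$, and by
(\ref{eq:hls}),
\[
\|d\|_{\tilde q}\lesssim\eps_n^{-\gamma_r/2}\|z-z_n\|_r\|d\|_q
\lesssim\eps_n^{\gamma_r/2}\to0.
\]

Finally, let $u_0^j\to u_0$ in $H^s$, and denote the corresponding
approximations by $w_n^j$. Apply lemma \ref{lem:boot} on $Q_T$ with
$A=1+\sup_j|u_0^j|_{H^s}+\sup_n\|w_n\|_4$. For each fixed $n$ we have
$w_n^j\to w_n$ in $\En^0(0,T)$. In particular $\|w_{n_0}^j\|_4\le A$ for
large $j$. For these $j$, (\ref{eq:rate}) shows that the convergence
$w_n^j\to u^j-z$ in $C([0,T];L^2)$ is uniform in $j$. The limits in $n$
and $j$ can thus be interchanged.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:2}]
Every sequence of values of $\eps$ tending to zero has a subsequence in
which each term is at most the square of the previous one. By inserting
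terms we can extend this subsequence to a sequence satisfying
(\ref{eq:seq}). Along the latter, (\ref{eq:rate}) gives
\[
\|w_n-w\|_4+\sup_{t\le T}|w_n(t)-w(t)|_{L^2}\lesssim\eps_n^{\gamma_0}
\]
almost surely. By uniqueness, the limit $w$ depends neither on the
sequence nor on $\varphi$. This proves the first claim, with
$\gamma=\gamma_0/2$. The other two follow in the same way from
proposition \ref{prop:noise}(iv) and from (\ref{eq:max}).
\end{proof}

\section{Examples}\label{sec:ex}
\subsection{Finitely many vortices}
Let $\sigma=0$ and let $m$ be finite. Then
\[
u(t,x)=\sum_k\alpha_kv(t-t_k,x-x_k)+w(t,x),
\]
where the sum is finite and $w\in L^4(Q_T)$. Each term of the sum fails
to be in $L^4$ near its own birth point and is bounded near the others.
So $u\notin L^4(Q_T)$ as soon as one vortex is born. On the plane, the
analogous problem can be solved by applying \cite{GG} between
consecutive births.

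\subsection{Stable white noise}
Let $\sigma=0$ and
$m(d\alpha)=c_\pm|\alpha|^{-1-\vartheta}\,d\alpha$ for $\pm\alpha>0$,
where $0<\vartheta<2$, $c_\pm\ge0$ and $c_++c_->0$. Theorems \ref{thm:1}
and \ref{thm:2} apply for all these parameters. The births are dense in
$Q_T$. For $\vartheta\ge1$, the sum of $|\alpha_k|$ over the births in
any nonempty open set is infinite.

The kinetic energy of the solution is essentially unbounded on every
time interval. Indeed, $u$ is c\`adl\`ag in $H^{-\kappa}$, so a bound on
$|u(t)|_{L^2}$ for almost all $t$ in an interval would force the jumps
inside it to lie in $L^2$. But $u-z$ is continuous, so the jump at $t_k$
is $\alpha_kv(0,\cdot-x_k)$, which is not in $L^2$. The same holds for
every infinite L\'evy measure.

\section{Conclusions}
The viscous vorticity equation on $\T$ is globally well-posed for every
L\'evy white noise, although each jump is critical and no smallness is
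available. The approximations converge at a polynomial rate and need no
counterterm.

Several questions remain open. We have used that the mollifier is
radial, and we have proved uniqueness only in the class of definition
\ref{def:sol}. Our bounds are not uniform in time, so they do not give
an invariant measure. Finally, a L\'evy white noise acting directly on
the velocity has supercritical jumps, and the method does not apply to
it.

\end{document}
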